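# A Short Correctness Proof for the Beta-Eta-Normal Computability Path Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the order NCPO of Niederhauser and Middeldorp, paired with the computability path order CPO, is a βη-normal higher-order reduction order. The known proof simulates the 22 rules of NCPO in CPO one at a time. We observe that 19 of them use each part of the right-hand side exactly once, and we treat these by a single argument. The other three need only short arguments. We also correct the statement of the theorem: CPO has to rank all big symbols above all small ones, which places no restriction on NCPO, and its monotonicity has to be assumed. Counterexamples show that neither proviso can be dropped.

## 1 Introduction

Rewriting on simply-typed lambda terms comes in two kinds. In *plain* rewriting, matching is syntactic and β-reduction is one more rule. In *normal* rewriting, as in the systems of Mayr and Nipkow [4], terms are kept in normal form and matching is modulo βη. The higher-order recursive path order [2] and its successor, the computability path order (CPO) [1], were designed for the plain kind.

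Jouannaud and Rubio [3] showed how to reuse a plain order $\sqsupset$ for normal rewriting. One defines a second order $>$ on normal forms, admits only left-hand sides whose root survives instantiation, and proves that every normalized instance of a comparison $s>t$ descends in $\sqsupset$. Niederhauser and Middeldorp [5] applied this method to CPO with accessible subterms and small symbols. Their main result [5, Theorem 2] says that the resulting order NCPO and CPO together form a βη-normal higher-order reduction order. As far as we know, theirs is the only proof. It goes through the 22 rules of NCPO in turn and relies on an auxiliary lemma with two nested inductions.

Our aim is a proof without this case analysis. The obstacle is that a right-hand side does not determine the term which simulates it in CPO.

**Example 1.** Consider $\mathsf f(F,x)>F\,x$ and $\mathsf g(F\,x)>F\,x$. If we substitute $\lambda y.\mathsf k(y)$ for $F$ and normalize the left-hand sides, the same rules of CPO give
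$$\mathsf f(\lambda y.\mathsf k(y),x)\sqsupset(\lambda y.\mathsf k(y))\,x\qquad\text{and}\qquad \mathsf g(\mathsf k(x))\sqsupset \mathsf k(x).$$
So $F\,x$ is simulated by two different, convertible terms.

This ambiguity is harmless for a rule that looks at each part of its right-hand side only once. We therefore accept any convertible term that has no new free variables. Such terms can be assembled freely, which settles 19 rules at once and reduces another to a rule of CPO. The last two rules look at an argument twice, but one of the two premises implies the other.

Simulation up to normalization, and the removal of the redundant premise, are ideas from [5, Lemmas 4 and 5]. What is new is the single argument for the 19 rules and the weaker invariant. The invariant of [5] also records a reduction sequence and the shape of applications. In addition, one plain induction replaces the nested one. We use no lemma of [5]. Like [5], we quote the well-foundedness of CPO from [1].

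Read literally, the theorem of [5] is false, for two reasons that concern small symbols.

- CPO must use a precedence in which every big symbol is above every small one (Example 2). Every precedence can be completed in this way while NCPO keeps the original one, so the termination criterion loses nothing.
- The monotonicity of CPO, which [5] quotes from [1], can fail (Example 3), so we make it a hypothesis. It is also part of the conclusion, so this excludes no case in which the conclusion holds.

Sections 2 to 4 recall the definitions, and Section 5 contains the proof. Section 6 justifies the two provisos and is not needed for the proof.

## 2 Preliminaries

Types are built from base types by $\to$. Each function symbol $f$ has a type and an arity. Terms are the well-typed expressions $x$, $f(s_1,\dots,s_{\mathrm{ar}(f)})$, $s\,t$ and $\lambda x.s$, taken modulo renaming of bound variables. We write $\tau(s)$ for the type of $s$, $\mathrm{FV}(s)$ for its free variables, and $s{\downarrow}$ for its βη-normal form. *Normal* means βη-normal.

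Substitutions preserve types and have finite domains. A substitution is *away from* a set $X$ of variables if no member of $X$ is in its domain or free in the image of its domain. A relation $R$ is *monotone* if $s\mathrel Rt$ and $\tau(s)=\tau(t)$ imply $C[s]\mathrel RC[t]$ for all contexts $C$ of suitable type.

We write $\bar s\mathrel{R_{\mathrm{lex}}}\bar v$ if, for some $i$, we have $s_i\mathrel Rv_i$ and $s_j=v_j$ for all $j<i$. We write $\bar s\mathrel{R_{\mathrm{mul}}}\bar v$ if the multiset $\bar v$ arises from $\bar s$ by removing a nonempty part $M$ and adding terms that are each $R$-below some member of $M$.

**Definition 1** ([5]). A pair $(>,\sqsupset)$ is a *βη-normal higher-order reduction order* if

1. $\sqsupset$ is well-founded,
2. $\sqsupset$ is monotone,
3. $\sqsupset$ contains $\to_\beta$ and $\to_\eta$,
4. $s>t$ implies $s\sigma{\downarrow}\sqsupset^+t\sigma{\downarrow}$ for all normal $s,t$ and all substitutions $\sigma$.

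Given such a pair, a system whose rules satisfy $\ell>^+r$ terminates, because every rewrite step $C[\ell\sigma{\downarrow}]\to C[r\sigma{\downarrow}]{\downarrow}$ belongs to $\sqsupset^+$.

## 3 Ingredients of the Orders

Both orders have the following parameters [1, 5]. In this list, $f$ has type $T_1\to\dots\to T_n\to a$, where $a$ is a base type.

- **Type order.** An order $\succ_{\mathcal T}$ on types satisfies three conditions. First, $U\to V\succ_{\mathcal T}V$. Second, $U\to V\succ_{\mathcal T}W$ implies $V\succeq_{\mathcal T}W$, or $W=U\to V'$ with $V\succ_{\mathcal T}V'$. Third, the transitive closure $\gtrdot$ of $\succ_{\mathcal T}$ together with all pairs $(U\to V,U)$ is well-founded. A type is *bounded by* $a$ if $a\gtrdot^=b$ for each base type $b$ in it.
- **Accessible arguments.** Each $f$ has a set $\mathrm{Acc}(f)$ of indices $i$ such that $T_i$ is bounded by $a$ and contains $a$ only positively. A base type $a$ is *basic* if all types below it are basic base types and, for all symbols with target $a$, each accessible argument has type $a$ or a basic base type.
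- **Precedence.** A preorder $\succsim$ on symbols has a well-founded strict part $\succ$ and an equivalence $\simeq$. Each class has a status, mul or lex. Arities are bounded on each class with status lex, which is automatic for finite signatures.
- **Big and small symbols.** The symbols are partitioned into $\mathcal F_b$ and $\mathcal F_s$, and no small symbol is $\succsim$ a big one. If $f$ is small with arity $m$, then $T_1,\dots,T_m$ are bounded by $a$. If $m=n$, then $\mathrm{SPos}_a(T_i)=\varnothing$ for all $i$ (Appendix A). If $m<n$, then $\mathrm{Acc}(f)=\varnothing$ and $(T_{m+1}\to\dots\to T_n\to a)\gtrdot^=T_i$ for all $i\le m$.

Most of these conditions serve only the well-foundedness of CPO.

**Definition 2** ([3, 5]). A normal term $s$ is *nonversatile* if one of the following holds:

- $s=f(\bar s)$;
- $s=s_1s_2$ and $s\sigma{\downarrow}=(s_1\sigma{\downarrow})(s_2\sigma{\downarrow})$ for all $\sigma$;
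- $s=\lambda z.s_1$ and $s\sigma{\downarrow}=\lambda z.(s_1\sigma{\downarrow})$ for all $\sigma$ away from $\{z\}$.

**Definition 3** ([1, 5]). We use the following relations on terms, and write $\unrhd$ for the reflexive closure of $\rhd$.

- $s\rhd_bt$ if $t$ is a proper subterm of $s$ of basic base type, and no variable bound above $t$ is free in $t$.
- $s\rhd_b^{\mathrm{nv}}t$ if, in addition, all terms on the path from $s$ to $t$, except possibly $t$, are nonversatile.
- $s\rhd_at$ if $s=f(s_1,\dots,s_m)\,s_{m+1}\cdots s_n$ has base type and $s_j\unrhd_at$ for some $j\in\mathrm{Acc}(f)$.
- $s\rhd_@^Xt$ if $s$ and $t$ have the same base type $a$ and $t=u\,x_1\cdots x_k$. Here $s\rhd_au$, and the $x_i$ are variables from $X$ whose types do not contain $a$.

When a substitution $\sigma$ is fixed, $\hat s$ abbreviates $s\sigma{\downarrow}$.

**Lemma 1.** *Let $\sigma$ be a substitution.*

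1. *If $s\rhd_b^{\mathrm{nv}}t$ then $\hat s\rhd_b\hat t$.*
2. *If $s\rhd_at$ then $\hat s\rhd_a\hat t$.*
3. *If $w=u\,x_1\cdots x_k$ is nonversatile and $\sigma$ is away from $\{x_1,\dots,x_k\}$, then $\hat w=\hat u\,x_1\cdots x_k$.*

*Proof.* For (1), name the bound variables away from $\sigma$ and apply Definition 2 along the path. Then $\hat t$ occurs in $\hat s$ where $t$ occurs in $s$. Its free variables come from $t$ or $\sigma$, so none is bound above it.

Claim (2) holds because a term with a function symbol at its head is normalized argument by argument.

The same fact gives (3), because a nonversatile application has a function symbol at its head. Otherwise it would be $y\,r_1\cdots r_m$ with $y$ a variable, and substituting $\lambda z_1\dots z_m.y'$ for $y$ would normalize it to the variable $y'$. ∎

## 4 The Two Computability Path Orders

**Definition 4** ([5]). For finite sets $X$ of variables, the relations $>^X$ on normal terms are defined inductively. We have $s>^Xt$ if $s$ is nonversatile and a rule of Figure 1 or 2 applies. The variable $z$ in these rules is *fresh*: it is neither in $X$ nor free in $s$ or $t$. We write $s>^X_\tau t$ if moreover $\tau(s)\succeq_{\mathcal T}\tau(t)$. Reflexive closures are written with $\ge$, and an empty $X$ is omitted. *NCPO* is $>_\tau$.

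| rule | $s$ | $t$ | conditions |
|---|---|---|---|
| $\langle\mathcal F_b\rhd\rangle$ | $f(\bar s)$, $f$ big | $v_1$ | $p\ge_\tau v_1$, where $s_j\unrhd_b^{\mathrm{nv}}\cdot\unrhd_ap$ for some $j$ |
| $\langle\mathcal F_b{\succ}\rangle$ | $f(\bar s)$, $f$ big | $g(\bar v)$ | $f\succ g$, and $s>^Xv_i$ for all $i$ |
| $\langle\mathcal F_b@\rangle$ | $f(\bar s)$, $f$ big | $v_1v_2$ | $s>^Xv_i$ for all $i$ |
| $\langle\mathcal F_b\lambda\rangle$ | $f(\bar s)$, $f$ big | $\lambda z.v_1$ | $s>^{X\cup\{z\}}v_1$ |
| $\langle\mathcal F_s\rhd\rangle$ | $f(\bar s)$, $f$ small | $v_1$ | $s_j\ge_\tau v_1$ for some $j$ |
| $\langle\mathcal F_s{\succ}\rangle$ | $f(\bar s)$, $f$ small | $g(\bar v)$ | $f\succ g$, and $s>^X_\tau v_i$ for all $i$ |
| $\langle\mathcal F_s@\rangle$ | $f(\bar s)$, $f$ small | $v_1v_2$ | $s>^X_\tau v_i$ for all $i$ |
| $\langle @\rhd\rangle$ | $s_1s_2$ | $v_1$ | $s_1\ge^Xv_1$ or $s_2\ge^X_\tau v_1$ |
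| $\langle @{=}\rangle$ | $s_1s_2$ | $v_1v_2$ | $s_1=v_1$ and $s_2>^Xv_2$; or, for each $i$, one of $s_1>^X_\tau v_i$, $s_2\ge^X_\tau v_i$, $s>^X_\tau v_i$ |
| $\langle @\lambda\rangle$ | $s_1s_2$ | $\lambda z.v_1$ | $s>^Xv_1$ |
| $\langle @\mathcal F_s\rangle$ | $s_1s_2$ | $g(\bar v)$ | $g$ small, and $s>^X_\tau v_i$ for all $i$ |
| $\langle\lambda\rhd\rangle$ | $\lambda z.s_1$ | $v_1$ | $s_1\ge^X_\tau v_1$ |
| $\langle\lambda{=}\rangle$ | $\lambda z.s_1$ | $\lambda z.v_1$ | $s_1>^Xv_1$ |
| $\langle\lambda{\ne}\rangle$ | $\lambda x.s_1$ | $\lambda z.v_1$ | $\tau(x)\ne\tau(z)$ and $s>^Xv_1$ |
| $\langle\lambda\mathcal F_s\rangle$ | $\lambda x.s_1$ | $g(\bar v)$ | $g$ small, and $s>^X_\tau v_i$ for all $i$ |
| $\langle\mathcal V\rangle$ | not a variable | $y$ | $y\in X$ |

*Figure 1. The linear rules. The last row stands for four rules of [5].*

| rule | $s$ | $t$ | conditions |
|---|---|---|---|
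| $\langle\lambda{\rhd}\eta\rangle$ | $\lambda z.s_1$ | $t$ | $s_1\ge^X_\tau t\,z$ |
| $\langle\mathcal F_b{=}\rangle$ | $f(\bar s)$, $f$ big | $g(\bar v)$ | $f\simeq g$, $s>^Xv_i$ for all $i$, and $\bar s\mathrel{({>_\tau}\cup{\rhd_@^X\cdot\ge_\tau})_{\mathrm{stat}(f)}}\bar v$ |
| $\langle\mathcal F_s{=}\rangle$ | $f(\bar s)$, $f$ small | $g(\bar v)$ | $f\simeq g$, $s>^X_\tau v_i$ for all $i$, and $\bar s\mathrel{(>_\tau)_{\mathrm{stat}(f)}}\bar v$ |

*Figure 2. The other three rules.*

We call the rules of Figure 1 *linear* because they share the following format, once an alternative has been chosen.

> **(L)** The term $t$ is a variable from $X$ or one of $v_1$, $g(\bar v)$, $v_1v_2$, $\lambda z.v_1$. There is exactly one premise $p_i\mathrel{R_i}v_i$ for each $v_i$. Here $p_i$ is $s$, an immediate subterm of $s$, or a term reached from an argument of $s$ by $\unrhd_b^{\mathrm{nv}}\cdot\unrhd_a$. All other conditions concern only root symbols, types, $X$ and freshness.

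**Definition 5** ([1], as described in [5]). The relations $\sqsupset^X$ are defined on all terms by the same rules, with three changes.

- Nonversatility is not required, and $\rhd_b$ replaces $\rhd_b^{\mathrm{nv}}$.
- Rule $\langle\mathcal F_s{=}\rangle$ compares the argument lists as $\langle\mathcal F_b{=}\rangle$ does.
- Rule $\langle\lambda{\rhd}\eta\rangle$ is replaced by two rules. By $\langle @\beta\rangle$, $(\lambda x.p)\,q\sqsupset^Xv$ if $p[x/q]\sqsupseteq^Xv$. By $\langle\lambda\eta\rangle$, $\lambda x.p\,x\sqsupset^Xv$ if $x\notin\mathrm{FV}(p)$ and $p\sqsupseteq^Xv$.

*CPO* is $\sqsupset_\tau$.

**Theorem 1** ([1, Theorem 8.14]). *For all parameters as in Section 3, $\sqsupset_\tau$ is well-founded.*

In neither order is a variable greater than any term. Derivations in both orders are preserved by type-preserving permutations of variables. So in an induction on the height of derivations we may choose $z$ outside any given finite set.

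The *completion* of the precedence is ${\succsim}\cup(\mathcal F_b\times\mathcal F_s)$. As no small symbol is $\succsim$ a big one, this is a preorder with the same equivalence and a well-founded strict part. It is therefore again a legal parameter. It equals $\succsim$ if $\succsim$ is total or there are no small symbols.

## 5 Correctness Proof

In this section $>$ uses an arbitrary precedence and $\sqsupset$ uses its completion. All other parameters are shared. The first lemma disposes of the redundant premise of $\langle\mathcal F_b{=}\rangle$.

**Lemma 2.** *Let $s=f(\bar s)$ with $f$ big, let $s_j\rhd_au$, and let $w=u\,x_1\cdots x_k$ with $x_1,\dots,x_k\in X$. Then $s\sqsupset^Xw$. If $w$ is normal and $w\sqsupset_\tau v$, then also $s\sqsupset^Xv$.*

*Proof.* The first claim follows by $\langle\mathcal F_b\rhd\rangle$, $\langle\mathcal V\rangle$ and $\langle\mathcal F_b@\rangle$. We prove the second, for all $k$ and $X$, by induction on the derivation of $w\sqsupset v$.

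If $k=0$ then $\langle\mathcal F_b\rhd\rangle$ applies. Otherwise $w=w'x_k$. Since $w$ is normal and $w\sqsupset v$ carries the empty set of variables, the last rule is $\langle @\rhd\rangle$, $\langle @{=}\rangle$, $\langle @\lambda\rangle$ or $\langle @\mathcal F_s\rangle$. Each premise compares some $p\in\{w,w',x_k\}$ with some term $r$. We claim that $s\sqsupset^Yr$ for all finite $Y\supseteq X$.

If $p=r$, use the first claim or $\langle\mathcal V\rangle$. Otherwise $p\sqsupset r$, so $p$ is $w$ or $w'$, and the induction hypothesis applies provided that $\tau(p)\succeq_{\mathcal T}\tau(r)$. This is part of the premise except in two rules:

- in $\langle @\rhd\rangle$ we have $\tau(w')\succ_{\mathcal T}\tau(w)\succeq_{\mathcal T}\tau(v)=\tau(r)$;
- in $\langle @\lambda\rangle$ we have $\tau(w)\succeq_{\mathcal T}\tau(v)\succ_{\mathcal T}\tau(r)$.

In $\langle @\rhd\rangle$ we have $r=v$ and are done. In the other three rules the terms $r$ are the immediate subterms of $v$. Then $s\sqsupset^Xv$ follows by $\langle\mathcal F_b@\rangle$, $\langle\mathcal F_b\lambda\rangle$ or $\langle\mathcal F_b{\succ}\rangle$, respectively. The last rule applies because the completion puts $f$ above every small symbol. ∎

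Fix a substitution $\sigma$. Call $t'$ a *stand-in* for $t$ if
$$t'=_{\beta\eta}t\sigma\qquad\text{and}\qquad\mathrm{FV}(t')\subseteq\mathrm{FV}(t\sigma).$$
The term $\hat t$ is a stand-in for $t$. Every stand-in for $t$ has type $\tau(t)$ and normal form $\hat t$. Stand-ins can also be assembled: if each $v_i'$ is a stand-in for $v_i$, then $g(\bar v')$, $v_1'v_2'$ and $\lambda z.v_1'$ are stand-ins for $g(\bar v)$, $v_1v_2$ and $\lambda z.v_1$, where $\sigma$ is away from $\{z\}$.

**Lemma 3.** *If $s>^Xt$ and $\sigma$ is away from $X$, then $\hat s\sqsupset^Xt'$ for some stand-in $t'$ for $t$.*

*Proof.* We use induction on the derivation, choosing fresh variables away from $\sigma$. Every premise $p\mathrel Rv$, where $R$ is equality or a decorated $>$ or $\ge$, can be *lifted*: there is a stand-in $v'$ for $v$ such that $\hat p$ and $v'$ are in the corresponding relation of CPO. If $p=v$, take $v'=\hat v$. Otherwise use the induction hypothesis. Type checks carry over because types do not change.

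Since $s$ is nonversatile, $\hat s$ has the same root as $s$, and its immediate subterms are the $\hat s_j$.

*Linear rules.* Lift the one premise $p_i\mathrel{R_i}v_i$ for each $i$, and let $t'$ be $t$ with each $v_i$ replaced by $v_i'$. For $\langle\mathcal V\rangle$ this means $t'=t=t\sigma$. Then $t'$ is a stand-in for $t$. By the previous paragraph and Lemma 1(1,2), $\hat p_i$ is obtained from $\hat s$ as $p_i$ is from $s$. The other conditions in (L) are unaffected. In particular $z$ stays fresh, because the free variables of $\hat s$ and $t'$ come from $s$, $t$ and $\sigma$. So the same rule of CPO gives $\hat s\sqsupset^Xt'$.

*Rule $\langle\lambda{\rhd}\eta\rangle$.* As $s=\lambda z.s_1$ is normal, $s_1\ne t\,z$. Lifting therefore gives $\hat s_1\sqsupset^Xr$ for a stand-in $r$ for $t\,z$, and $\langle\lambda{=}\rangle$ gives $\hat s\sqsupset^X\lambda z.r$. The term $\lambda z.r$ is a stand-in for $\lambda z.t\,z$, and hence for $t$.

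*Rules $\langle\mathcal F_b{=}\rangle$ and $\langle\mathcal F_s{=}\rangle$.* For either status, the comparison of $\bar s$ with $\bar v$ consists of statements relating some $s_j$ to some $v_i$, with at most one statement for each $i$. It suffices to find stand-ins $v_i'$ that satisfy $\hat s\sqsupset^Xv_i'$ and the corresponding statements about the $\hat s_j$. The same rule of CPO then gives $\hat s\sqsupset^Xg(\bar v')$.

- If there is no statement for $i$, lift $s>^Xv_i$.
- If the statement is $s_j=v_i$ or $s_j>_\tau v_i$, lift it. Then $\hat s\sqsupset^Xv_i'$ by $\langle\mathcal F_b\rhd\rangle$ or $\langle\mathcal F_s\rhd\rangle$.
- Otherwise $f$ is big and the statement is $s_j\rhd_@^Xw\ge_\tau v_i$, where $w=u\,x_1\cdots x_k$ and $s_j\rhd_au$. The term $w'=\hat u\,x_1\cdots x_k$ is a stand-in for $w$, and Lemma 1(2) gives $\hat s_j\rhd_a\hat u$ and $\hat s_j\rhd_@^Xw'$. If $w=v_i$, take $v_i'=w'$. If $w>_\tau v_i$, then $w$ is nonversatile, so $w'=\hat w$ is normal by Lemma 1(3), and lifting gives $w'\sqsupset_\tau v_i'$. In both cases $\hat s\sqsupset^Xv_i'$ by Lemma 2. ∎

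**Theorem 2.** *Let $>_\tau$ be NCPO for arbitrary parameters, and let $\sqsupset_\tau$ be CPO for the same parameters with the precedence completed. If $\sqsupset_\tau$ is monotone, then $(>_\tau,\sqsupset_\tau)$ is a βη-normal higher-order reduction order.*

*Proof.* Well-foundedness is Theorem 1. Rules $\langle @\beta\rangle$ and $\langle\lambda\eta\rangle$ give the β- and η-steps at the root, and monotonicity gives all others. Let $s>_\tau t$ and let $\sigma$ be any substitution. Lemma 3 yields $\hat s\sqsupset t'$ for a stand-in $t'$ for $t$. Types are unchanged, so $\hat s\sqsupset_\tau t'\to_{\beta\eta}^*\hat t$, and therefore $\hat s\sqsupset_\tau^+\hat t$. ∎

## 6 The Two Provisos

Both examples below use the *standard* type order generated by a well-founded order on base types [1, Lemma 2.3]. This is the least order that extends the given one, satisfies $U\to V\succ_{\mathcal T}V$, and is closed under prefixing $U\to$. In it, no base type is above a function type.

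The completion was used only in Lemma 2, and only for $k>0$. It can therefore be omitted if all accessible arguments have base type. In general it cannot.

**Example 2.** Take base types $A,B,C,D,E,I,N$ with $A\succ_{\mathcal T}B\succ_{\mathcal T}E$ and $A\succ_{\mathcal T}N$, and the symbols
$$\begin{gathered}
\mathsf f:A\to B\to C,\qquad \mathsf f':B\to D,\qquad \mathsf e:(N\to D)\to C,\qquad \mathsf c:(N\to A)\to A,\\
\mathsf h:(I\to E)\to I\to N\to A,\qquad \mathsf k:I\to E,\qquad \mathsf g:E\to B.
\end{gathered}$$
The symbols $\mathsf f$ and $\mathsf h$ have arity 2, and the others have arity 1. Only $\mathsf g$ is small, and only the argument of $\mathsf c$ is accessible. All statuses are lex, and the precedence is generated by $\mathsf f\simeq\mathsf f'\succ\mathsf e$. For variables $F:I\to E$, $y:I$ and $x:N$, let
$$s=\mathsf f(\mathsf c(\mathsf h(F,y)),\mathsf g(F\,y)),\qquad t=\mathsf e(\lambda x.\mathsf f'(\mathsf g(F\,y))).$$

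Rules $\langle\mathcal F_b\rhd\rangle$, $\langle\mathcal F_b@\rangle$, $\langle @\rhd\rangle$ and $\langle @\mathcal F_s\rangle$ give
$$\mathsf c(\mathsf h(F,y))\rhd_@^{\{x\}}\mathsf h(F,y)\,x>_\tau\mathsf g(F\,y).$$
Also $s>^{\{x\}}\mathsf g(F\,y)$ by $\langle\mathcal F_b\rhd\rangle$. Hence $s>_\tau t$ by $\langle\mathcal F_b{=}\rangle$, $\langle\mathcal F_b\lambda\rangle$ and $\langle\mathcal F_b{\succ}\rangle$.

Now let $\sigma=\{F\mapsto\lambda z.\mathsf k(z)\}$. Without the completion, there is no term $v$ at all with $s\sigma{\downarrow}\sqsupset_\tau v$ (Appendix B). So condition 4 of Definition 1 fails. The gap in [5] lies in its Lemma 4, whose proof omits the rule $\langle @\mathcal F_s\rangle$.

Monotonicity is stated in [1, Lemma 8.2]. To see when it holds, let $p\sqsupset_\tau q$ with $\tau(p)=\tau(q)$. This comparison passes through applications by $\langle @{=}\rangle$, through abstractions by $\langle\lambda{=}\rangle$, and through big symbols by $\langle\mathcal F_b{=}\rangle$ and $\langle\mathcal F_b\rhd\rangle$. It passes through a small symbol $f$ by $\langle\mathcal F_s{=}\rangle$ and $\langle\mathcal F_s\rhd\rangle$ if $\tau(f(\bar s))\succeq_{\mathcal T}\tau(s_i)$ for all $i$.

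So CPO is monotone whenever all small symbols meet this type condition, as they do in Example 2. Otherwise, with the rules of Definition 5, monotonicity can fail.

**Example 3.** Let $a\succ_{\mathcal T}b$, let $\mathsf f:(b\to b)\to a$ be small and unary, and let $\mathsf p\succ\mathsf q$ be big constants of type $b\to b$. Then $\mathsf p\sqsupset_\tau\mathsf q$. To derive $\mathsf f(\mathsf p)\sqsupset\mathsf f(\mathsf q)$, rule $\langle\mathcal F_s\rhd\rangle$ needs $b\to b\succeq_{\mathcal T}a$, and rule $\langle\mathcal F_s{=}\rangle$ needs $a\succeq_{\mathcal T}b\to b$. Neither holds, and no other rule applies.

## 7 Conclusion

NCPO can be simulated in CPO because its rules are linear in their right-hand sides, up to one η-expansion and one redundant premise. This observation replaces the rule-by-rule proof by three cases. It also shows where big symbols have to dominate small ones.

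We leave open whether the closure of CPO under contexts is well-founded for parameters as in Example 3. Lemma 3 does not use monotonicity, so a positive answer would give the soundness of NCPO for those parameters too.

## A Definition of SPos

This definition from [1] is needed only to state the hypotheses of Theorem 1. Fix a base type $a$. The set $\mathrm{SPos}_a(T)$ is the set $\mathsf S(T)$ of words over $\{1,2\}$ given by the following recursion. On base types, $\mathsf S$, $\mathsf N$, $\mathsf L$ and $\mathsf C$ are empty, except that $\mathsf C(a)=\{\epsilon\}$. On function types,
$$\begin{aligned}
\mathsf S(U\to V)&=1\,\mathsf N(U)\cup2\,\mathsf S(V),\\
\mathsf C(U\to V)=\mathsf N(U\to V)&=1\,\mathsf S(U)\cup2\,(\mathsf L(V)\cup\mathsf C(V)),\\
\mathsf L(U\to V)&=\mathsf N(U\to V)\cup1\,\mathsf N(U).
\end{aligned}$$

## B Remaining Proof for Example 2

Here $\sqsupset$ uses the uncompleted precedence. Put
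$$L=\lambda z.\mathsf k(z),\qquad H=\mathsf h(L,y),\qquad G=\mathsf g(\mathsf k(y)),\qquad S=s\sigma{\downarrow}=\mathsf f(\mathsf c(H),G).$$
Call $v$ a *successor* of $p$ if $p\sqsupset_\tau v$. We show that $S$ has no successor.

A *combination* of some terms is built from them and from bound variables by application and abstraction. Reading types as formulas, its type follows intuitionistically from their types. If $p$ has a big root and $p\sqsupset v$, then $v$ is a combination of terms obtained by $\langle\mathcal F_b\rhd\rangle$, $\langle\mathcal F_b{\succ}\rangle$ and $\langle\mathcal F_b{=}\rangle$. For the terms with root $\mathsf k$, $\mathsf h$ or $\mathsf c$ below, the second rule is unavailable. The third needs an argument with a successor of the same type, because their arguments have no accessible subterms.

1. For a variable $z:I$, we have $\mathsf k(z)\sqsupset v$ only for combinations of $z$. The type $E$ is minimal and does not follow from $I$, so $\mathsf k(z)$ has no successor.

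   A successor of $L$ would have type $E$ or $I\to E$. This leaves only $\langle\lambda\rhd\rangle$ and $\langle\lambda{=}\rangle$, and both need a successor of $\mathsf k(z)$. So $L$ has none. The only successor of $G$ is $\mathsf k(y)$, since $\langle\mathcal F_s@\rangle$ fails its type check.

2. Hence $H\sqsupset v$ only for combinations of $L$ and $y$. Such a $v$ is not $\mathsf k(y)$, and its type is not $N\to A$, $N\to B$ or $B$.

3. Hence $\mathsf c(H)\sqsupset v$ only for combinations of $H$, $L$ and $y$. The type of such a $v$ is not $A$ or $B$.

4. Hence $\langle\mathcal F_b\rhd\rangle$ gives $S\sqsupset^Xv$ only for combinations of $\mathsf c(H)$, $H$, $L$, $y$, $G$ and $\mathsf k(y)$. As $\mathsf f\not\succsim\mathsf g$, the only $v$ with root $\mathsf g$ and $S\sqsupset^Xv$ is $G$.

5. Suppose $S\sqsupset^Xv$ by $\langle\mathcal F_b{=}\rangle$. By steps 1 and 3, the decrease must be $\mathsf c(H)\rhd_@^XH\,x\sqsupseteq_\tau v_1$ in the first argument, where $x\in X$ has type $N$. We claim that the root of $v$ is $\mathsf f$.

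   Otherwise the root is $\mathsf f'$, so $v_1$ has type $B$ and $H\,x\sqsupset v_1$. Step 2 excludes $\langle @\rhd\rangle$. It also excludes $\langle @{=}\rangle$, which would need a successor of $H$ of type $N\to B$. So $\langle @\mathcal F_s\rangle$ was used, with $v_1=\mathsf g(v')$ and $H\,x\sqsupset v'$. Since also $S\sqsupset^Xv_1$, step 4 gives $v'=\mathsf k(y)$. Only $\langle @\rhd\rangle$ could derive $H\,x\sqsupset\mathsf k(y)$, and this contradicts step 2.

By steps 4 and 5 and induction on derivations, $S\sqsupset^Xv$ implies that $\tau(v)$ follows intuitionistically from the types of the variables in $X$ together with
$$A,\quad B,\quad E,\quad I,\quad N\to C,\quad (N\to D)\to C.$$
Consider the Kripke model with two worlds, one above the other, in which $A,B,E,I$ hold in both, $N$ and $C$ hold only in the upper one, and $D$ holds in neither. The six formulas hold in the lower world, but $C$ does not. So $S\sqsupset v$ is impossible for $v$ of type $C$. Since $C=\tau(S)$ is minimal in the type order, $S$ has no successor. ∎
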